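\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Structure Theorems for Real--Time Variable--Rate Coding Over an Infinite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov source is compressed in real time, at a variable rate, for a given time--invariant finite--state decoder. The cost is the long--run average of a linear combination of distortion and codeword length. For every source and decoder, we prove that the optimum is attained by deterministic functions of the current source symbol and the decoder state. If the source is mixing, one such encoder is within an additive constant of the least total cost for all horizons. The dependence on time cannot be removed, but a period of $\epsilon^{-o(1)}$ suffices to come within $\epsilon$ of the optimum for a mixing source. Under a rate constraint, a single coin toss suffices if the horizon is finite or the source is mixing.
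\end{abstract}

\section{Introduction}
This paper deals with the following problem. An encoder observes a finite--alphabet Markov source. After each symbol it sends a binary codeword to a given finite--state decoder, which must reproduce that symbol at once. A Huffman code is designed for every stage and every decoder state, and the cost of a stage is its expected distortion plus $\lambda$ times its expected codeword length.

For fixed--rate codes and a finite horizon, Witsenhausen \cite{Wit} showed that the encoder needs only the current source symbol and the decoder state. Such encoders are called \emph{tracking encoders}. Walrand and Varaiya \cite{WV} and Teneketzis \cite{Ten} obtained related results for noisy channels, and Gaarder and Slepian \cite{GS} studied time--invariant finite--state systems. Kaspi and Merhav \cite[Theorem 1]{KM} proved that deterministic tracking encoders remain optimal for variable--rate codes over a finite horizon. They left two extensions open: an infinite horizon, and a constraint on the rate, under which they expected randomization to be needed. In \cite{KM2} they solved the constrained problem for memoryless sources, and noted that their structure theorem adapts to a constraint if common randomness is available.

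Infinite--horizon results are known in several neighboring models. Borkar, Mitter and Tatikonda \cite{BMT} treated partially observed sources with an entropy cost. Asnani and Weissman \cite{AW} treated limited lookahead, and Linder and Y\"uksel \cite{LY} treated vector sources. The closest result is that of Wood, Linder and Y\"uksel \cite{WLY}, for fixed--rate codes, an irreducible aperiodic source and an optimal infinite--memory decoder. They proved that a stationary function of the posterior distribution is optimal, that the convergence rate is $O(1/T)$, and that a period of $O(1/\epsilon)$ suffices for $\epsilon$--optimality. Sliding--window approximations in that model appear in \cite{CAY}.

The model of \cite{KM} can be written as a Markov decision process (MDP) without observations (see Lemma \ref{L:mix}). The theorems of Rosenberg, Solan and Vieille \cite{RSV} and of Chatterjee, Saona and Ziliotto \cite{CSZ} then give a limiting value and eventually periodic $\epsilon$--optimal policies. They give no optimal policy, since a general process of this kind need not have one. They also give no convergence rate and no bound on the period.

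We prove that the theorem of Kaspi and Merhav holds over an infinite horizon for every homogeneous source and time--invariant decoder, with no ergodicity assumption on either. The convergence rate is $O(1/\sqrt T)$ in general and $O(1/T)$ for mixing sources. One might hope that the optimal encoder is also time--invariant, as it is for fixed--rate codes by the theory of finite MDP's \cite{Put}. We disprove this with a ternary source and a two--state decoder. On the other hand, for every mixing source, the period needed for $\epsilon$--optimality grows more slowly than every power of $1/\epsilon$. Finally, we determine how much randomization a rate constraint requires when there is no common randomness.

There are two main obstacles. First, the decoder may have irreversible transitions, so good finite--horizon encoders cannot simply be concatenated. Second, the Huffman length is discontinuous. An index of tiny probability still needs a codeword, so rare trajectories cannot be corrected at a small cost.

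Several tools are borrowed. Coupling a virtual source to the true one follows \cite{WLY} and \cite{BMT}. The counterexample uses the extremal property of balanced sequences found by Hajek \cite{Haj}. The construction of short cycles is due to Bressaud and Quas \cite{BQ}. The constrained problem uses the extreme--point argument for constrained MDP's \cite{Alt} and Blackwell's approachability argument \cite{Bla}.

Section \ref{S:pre} sets up the model. Section \ref{S:inf} contains the infinite--horizon structure theorems, Section \ref{S:per} treats periodic encoders, and Section \ref{S:con} treats the rate constraint. Each of these three sections opens with its results. Section \ref{S:end} lists what remains open.

\section{Preliminaries}\label{S:pre}
All alphabets are finite. Random variables are written in upper case, and $X^t=(X_1,\ldots,X_t)$. Distributions are row vectors and cost functions are column vectors.

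The source $X_1,X_2,\ldots$ is a time--homogeneous Markov chain on $\calX$. The encoder produces indices $Y_t\in\calY$, where $|\calY|=M$. The decoder starts in a known state $Z_0=z_0$ and operates by
\[
Z_t=r(Y_t,Z_{t-1}),\qquad \hat X_t=g(Y_t,Z_{t-1}).
\]
Let $S_t=(X_t,Z_{t-1})$, and let $\pi_t$ be its distribution. An \emph{encoder} draws $Y_t$ from an arbitrary conditional distribution given $(S^t,Y^{t-1})$, using private randomness. It is a \emph{tracking encoder} if this distribution depends only on $t$ and $S_t$.

A \emph{codebook} $\ell$ assigns lengths $\ell(y|z)\in\{0,1,\ldots,M,\infty\}$ with $\sum_y2^{-\ell(y|z)}\le1$ for every $z$. Given a distortion measure $\rho\ge0$ and a number $\lambda\ge0$, let
\[
D_t=\bE\rho(X_t,\hat X_t),\qquad L_t=\min_\ell\bE\,\ell(Y_t|Z_{t-1}),\qquad J_t=D_t+\lambda L_t,
\]
where $0\cdot\infty=0$. This is the cost of \cite{KM}. In particular, an index that is determined by the decoder state costs no bits. Let
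\[
J=\limsup_{T\to\infty}\frac1T\sum_{t=1}^TJ_t,\qquad V_T=\inf\sum_{t=1}^TJ_t,
\]
with the infimum taken over all encoders. An encoder is \emph{optimal} if it minimizes $J$.

We write $V_T(\pi)$ when $S_1$ has an arbitrary distribution $\pi$. Given $S_t$, the past is independent of the future source symbols and may be regarded as private randomness. Hence the part of an encoder from stage $t$ on is itself an encoder, started from $\pi_t$.

Every stage costs at most $w=\max\rho+\lambda M$. The letters $C$ and $\kappa$ denote positive constants, which may change from line to line. They depend only on the transition matrix, the decoder, $\rho$ and $\lambda$.

The \emph{decoder graph} has vertex set $\calZ$ and edges $z\to r(y,z)$. A \emph{component} is a strongly connected component of this graph. A state, and also its component, is \emph{cyclic} if it lies on a cycle. An encoder is \emph{confined} if the decoder never changes component. For $\nu$ supported on pairs with cyclic $z$, let $V^\circ_T(\nu)$ be the least total cost of a confined encoder.

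A \emph{design} $a=(f,\ell)$ consists of a map $f:\calX\times\calZ\to\calY$ and a codebook with $\ell(f(x,z)|z)<\infty$ for all $(x,z)$. It is confined if it keeps every cyclic state in its component. There are finitely many designs. Each has a transition matrix $Q_a$ on $\calX\times\calZ$ and a cost vector
\[
c_a(x,z)=\rho\big(x,g(f(x,z),z)\big)+\lambda\ell(f(x,z)|z)\in[0,w].
\]
The cost--to--go of a sequence $a_1,\ldots,a_T$ is defined by
\[
W_{T+1}=0,\qquad W_t=c_{a_t}+Q_{a_t}W_{t+1}.
\]
The total cost of the deterministic tracking encoder $f_1,\ldots,f_T$ is at most $\pi W_1$. The next lemma gives a converse. It is the argument of Derman and Strauch \cite{DS} with the codebooks held fixed, and is proved in Appendix \ref{A:mix}.

\begin{lemma}\label{L:mix}
For every encoder started from $\pi$ and every $T$, there is a random design sequence such that
\[
\sum_{t=1}^TJ_t=\bE[\pi W_1],\qquad \pi_{T+1}=\bE[\pi Q_{a_1}\cdots Q_{a_T}].
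\]
If the encoder is confined, so are the designs.
\end{lemma}

Thus $V_T(\pi)=\min\pi W_1$, which recovers \cite[Theorem 1]{KM}. It follows that $V_T$ is concave and $wT$--Lipschitz in $\|\cdot\|_1$, and that
\begin{equation}\label{E:dp}
V_{T+1}(\pi)=\min_a\,[\pi c_a+V_T(\pi Q_a)].
\end{equation}
The same statements hold for $V_T^\circ$ and confined designs.

\section{Structure Theorems -- Infinite Horizon}\label{S:inf}
\subsection{Main results}

\begin{theorem}\label{T:gen}
For every source, decoder, $\rho$ and $\lambda$, the limit $J^*=\lim V_T/T$ exists, and there is a deterministic tracking encoder $Y_t=f_t(X_t,Z_{t-1})$, $t\ge1$, such that for all $T$,
\begin{equation}\label{E:gen}
TJ^*-C\sqrt T\le V_T\le\sum_{t=1}^TJ_t\le TJ^*+C\sqrt T .
\end{equation}
In particular, this encoder is optimal among all stochastic encoders.
\end{theorem}

We call the source \emph{mixing} if the powers of its transition matrix converge to a matrix with identical rows. Every irreducible aperiodic source is mixing.

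\begin{theorem}\label{T:mix}
For a mixing source and any decoder, there is a deterministic tracking encoder such that for all $T$,
\begin{equation}\label{E:mix}
TJ^*-C\le V_T\le\sum_{t=1}^TJ_t\le TJ^*+C .
\end{equation}
After fewer than $|\calZ|$ stages, its map $f_t$ is a fixed function of $\pi_t$.
\end{theorem}

\textit{Discussion:}

\textbf{1.} Theorem \ref{T:gen} fails for time--varying decoders. Let a binary decoder store $Y_1$ and output $\hat X_t=Y_1\oplus b_t$, where the sequence $b_t$ has upper density $1$ and lower density $0$. Take a constant source and $\rho(x,\hat x)=\hat x$. Every deterministic encoder has $J\ge1$, while a fair choice of $Y_1$ gives $J=1/2$. Periodically varying decoders are covered by the theorem, since the clock can be included in the state.

\textbf{2.} The bound \eqref{E:mix} fails without mixing. Let the source start at a letter $*$, where it stays with probability $1/2$ at each stage. Otherwise it is absorbed in $0$ or $1$, with equal probabilities. Let $Z_t=\hat X_t=Y_t\in\{0,1\}$ and $\lambda>0$. Use the Hamming distortion, with no distortion at $*$. Updating the decoder only at the stages $2^k$ shows that $J^*=0$.

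Suppose that $\sum_tJ_t<\infty$. Then $P(Z_t=0)\to1/2$ and $L_t\to0$, so from some stage on, $Y_t$ is a function of $Z_{t-1}$. With positive probability the source is still at $*$ at that stage, and on this event the error probability tends to $1/2$. This is a contradiction.

\textbf{3.} Both theorems allow the memoryless side information of \cite{KM} to enter the reproduction function, since the distortion can be replaced by its conditional mean. They do not extend to side information that drives the decoder state.

To see this, take a constant source, fair bits as side information, and a decoder that starts in state $u$. Index $0$ moves $u$ to $v$ if the side information bit is $1$, and has no other effect. Index $1$ moves $v$ to an absorbing state with distortion $0$, and moves $u$ to another absorbing state. All other distortions equal $1$. Sending the first $1$ at stage $k+1$ gives long--run distortion $2^{-k}$, and never sending it gives $1$. The infimum of $J$ is therefore $0$, and no encoder attains it.

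We next prove two supporting lemmas, and then the two theorems.

\subsection{Confined encoders}
Each cyclic component splits into its usual periodic classes, which we call \emph{phases}. The edges inside the component permute its phases cyclically.

Fix $N\ge|\calZ|$ that is a multiple of the periods of all cyclic components and of all recurrent classes of the source. Choose it so that the $N$th Boolean power of the decoder's adjacency matrix is idempotent. This is possible because every element of a finite semigroup has an idempotent power. Write $z\leadsto z'$ if there is a walk of length $N$ from $z$ to $z'$. By idempotence, $N$ may be replaced here by any positive multiple of $N$. Hence $\leadsto$ is transitive, and $z\leadsto z'$ whenever $z$ and $z'$ are in the same phase.

The recurrent classes of the sampled chain $X_1,X_{N+1},X_{2N+1},\ldots$ are aperiodic. Let $\Theta$ be the class that it eventually enters. A letter $x$ is \emph{settled} if $\Theta$ is almost surely constant given $X_1=x$, and that constant is the \emph{type} of $x$. We use three standard facts about finite chains.
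\begin{itemize}
\item The probability that $X_{kN+1}$ is not settled is at most $Ce^{-\kappa k}$.
\item A settled letter is followed, $N$ stages later, by a settled letter of the same type.
\item Two independent copies of the source, started from letters of the same type, meet at a time with an exponentially decaying tail.
\end{itemize}
For a mixing source, all letters are settled and have the same type.

Suppose that the current letter is settled and that $\tilde x$ has the same type. To \emph{imitate} a given encoder from $\tilde x$, generate a virtual source that starts at $\tilde x$, moves independently until it meets the true source, and equals it afterwards. Feed the virtual source to the given encoder. The indices and decoder states then have exactly the distribution they would have if the true letter were $\tilde x$. The lengths are therefore unchanged. The total distortion changes by at most $w$ times the expected meeting time.

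Call a pair $(x,z)$ \emph{regular} if $x$ is settled and $z$ is cyclic. A distribution is regular if it is supported on regular pairs.

\begin{lemma}\label{L:conf}
There is a continuous function $G^\circ$ on the regular distributions such that
\[
|V_n^\circ(\nu)-nG^\circ(\nu)|\le C\qquad\text{for all }n.
\]
The value $G^\circ(\nu)$ depends only on the joint distribution of the type of $x$ and the phase of $z$. For a fixed source and decoder, $C$ can be taken proportional to $w$.
\end{lemma}

\begin{IEEEproof}
Let $[\nu]$ be the set of regular distributions with the same joint distribution of type and phase as $\nu$. Let $\mu,\mu'\in[\nu]$. Starting from $\mu$, draw $(\tilde x,\tilde z)$ from $\mu'$, conditioned on the observed type and phase. Walk to $\tilde z$ in $N$ stages, and then imitate from $\tilde x$ an optimal confined encoder for $\mu'$. This gives
\[
V_n^\circ(\mu)\le V_{n+N}^\circ(\mu)\le V_n^\circ(\mu')+C.
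\]

Any $N$ confined designs map $[\nu]$ into itself. Hence, along multiples of $N$, the sequence $\max_{[\nu]}V_n^\circ$ is subadditive and the sequence $\min_{[\nu]}V_n^\circ$ is superadditive. They differ by at most $C$. By Fekete's lemma they have a common growth rate $G^\circ(\nu)$, and $nG^\circ(\nu)$ lies between them. Other values of $n$ add an error of at most $2Nw$. Continuity follows because $V_n^\circ/n$ is $w$--Lipschitz.
\end{IEEEproof}

\subsection{Commitment lemma}
An \emph{opening} is an $N$--stage encoder whose final decoder state $Z'_N$ is almost surely cyclic. Every encoder gives rise to an opening, as follows. Follow the encoder until the first time $\tau<|\calZ|$ at which $Z_\tau$ is cyclic. Then follow a closed walk of length $N$ through $Z_\tau$ until stage $N$. From $Z'_N$ one can complete the closed walk in $\tau$ steps and then retrace the path of the original encoder. Therefore
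\begin{equation}\label{E:open}
Z'_N\leadsto Z_{kN}\qquad\text{for every }k\ge1 .
\end{equation}

Take any opening started from $\pi$. Draw a regular pair $(\tilde X,\tilde Z)$ from any conditional distribution given $(\Theta,Z'_N)$ under which $\tilde X$ has type $\Theta$ and $Z'_N\leadsto\tilde Z$. Let $\calT(\pi)$ be the set of all distributions of $(\tilde X,\tilde Z)$ obtained in this way. Both choices are described by finitely many probabilities subject to closed conditions. Hence $\calT(\pi)$ is compact and nonempty, and we may define
\[
G(\pi)=\min_{\nu\in\calT(\pi)}G^\circ(\nu).
\]

\begin{lemma}\label{L:com}
For every $\pi$:
\begin{itemize}
\item[(a)] $V_T(\pi)\ge TG(\pi)-C\sqrt T$ for all $T$.
\item[(b)] Some stochastic encoder satisfies $\sum_{t\le T}J_t\le TG(\pi)+C\log(2T)$ for all $T$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Take an optimal design sequence, and let $m=N\lceil\sqrt T\rceil$. The claim is trivial if $T<2m$. For $1\le j<\lfloor T/m\rfloor$, let block $j$ consist of the stages $jm+1,\ldots,(j+1)m$. Let $E_j$ be the event that $X_{jm+1}$ is not settled or that the decoder changes component during block $j$. A path changes component fewer than $|\calZ|$ times, so $\sum_jP(E_j)\le C$.

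Outside $E_j$ the pair $S_{jm+1}$ is regular, since the component of a non--cyclic state is left at once. Whenever this pair is not regular, replace it by a fixed letter of type $\Theta$ together with $Z'_N$. By \eqref{E:open}, the resulting pair has a distribution $\nu_j\in\calT(\pi)$.

Next make each design of the block confined, treating each cyclic $z$ separately. If some index $f(x,z)$ keeps $z$ in its component, redirect to that index all letters that would leave, and keep the codebook. Otherwise use one index, of length zero, that stays in the component.

Run the modified designs from $\nu_j$, coupled with the original run when no replacement occurred. Outside $E_j$ the two runs coincide and pay the same cost. Hence the original block costs at least
\[
V_m^\circ(\nu_j)-wmP(E_j)\ge mG(\pi)-C-wmP(E_j).
\]
Summing over $j$ gives $V_T(\pi)\ge(T-2m)G(\pi)-CT/m-Cm$, which proves (a).

(b) Let $\nu$ attain $G(\pi)$, and run the opening that belongs to it. For $k\ge0$, let epoch $k$ consist of the stages $2^kN+1,\ldots,2^{k+1}N$. The encoder \emph{commits} at the start of the first epoch whose first letter is settled. At that moment it knows $\Theta$, and it draws $(\tilde X,\tilde Z)$ once and for all. This pair has distribution $\nu$.

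In the first $N$ stages of each epoch, a committed encoder walks to $\tilde Z$, and an uncommitted one walks inside its current component. In the remaining $n=(2^k-1)N$ stages, both use a confined design sequence that attains $V_n^\circ(\nu)$. The committed encoder imitates it from $\tilde X$, and the uncommitted one applies it to the true source. The walk to $\tilde Z$ always exists, because each epoch starts in the phase of $Z'_N$ or in that of $\tilde Z$.

Started from $\nu$, the first $i$ of these designs cost at most $iG(\pi)+C$. Indeed, we may assume that $N$ divides $i$. Then by Lemma \ref{L:conf}, all $n$ designs cost at most $nG(\pi)+C$, and the last $n-i$ cost at least $(n-i)G(\pi)-C$.

The codebooks of these designs serve committed and uncommitted trajectories alike. Imitation adds at most $C$ to the cost, and the uncommitted trajectories add at most $wn\,Ce^{-\kappa2^k}\le C$. Thus any initial part of an epoch costs at most $G(\pi)$ times its length, plus $C$. The first $T$ stages meet $O(\log(2T))$ epochs.
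\end{IEEEproof}

\subsection{Proof of Theorem \ref{T:gen}}
By Lemma \ref{L:com}, $G(\pi)=\lim V_T(\pi)/T$ for every $\pi$. Hence $G$ is concave, and \eqref{E:dp} gives
\begin{equation}\label{E:mono}
G(\pi Q_a)\ge G(\pi)\qquad\text{for every design }a.
\end{equation}
We claim that for every $\pi$ and $n$, some design sequence of length $n$ satisfies
\begin{equation}\label{E:block}
\pi W_1\le nG(\pi)+C\log(2n),\qquad G(\pi Q_{a_1}\cdots Q_{a_n})=G(\pi).
\end{equation}

Consider the encoder of Lemma \ref{L:com}(b). Its part from stage $n+1$ on has long--run cost at most $G(\pi)$, so $G(\pi_{n+1})\le G(\pi)$. Apply Lemma \ref{L:mix} to its first $n$ stages. By concavity,
\[
\bE\,G(\pi Q_{a_1}\cdots Q_{a_n})\le G(\pi_{n+1})\le G(\pi).
\]
In view of \eqref{E:mono}, \emph{every} design sequence of positive probability satisfies the equality in \eqref{E:block}. One of them costs no more than the mean, and the claim follows.

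Put $J^*=G(\pi_1)$. Concatenate sequences satisfying \eqref{E:block}, of lengths $1,2,4,\ldots$, each chosen for the distribution left by its predecessors. Then $G(\pi_t)=J^*$ for all $t$.

Let $2^k\le T\le T'=2^{k+1}-1$. The first $T'$ designs cost at most $T'J^*+C(k+1)^2$. By Lemma \ref{L:com}(a), those of the stages $T+1,\ldots,T'$ cost at least $(T'-T)J^*-C\sqrt T$. Subtracting gives the last inequality in \eqref{E:gen}. The first inequality is Lemma \ref{L:com}(a).\hfill\IEEEQED

\subsection{Mixing sources -- proof of Theorem \ref{T:mix}}
Let the source be mixing, and let $K$ be a cyclic component. Under confined designs, trajectories that start in different phases of $K$ never occupy the same decoder state. Designs can be chosen separately at each decoder state. Hence, for $\nu$ supported on $\calX\times K$,
\begin{equation}\label{E:add}
V_n^\circ(\nu)=\sum_{\text{phases }H}\nu(H)\,V_n^\circ\big(\nu(\cdot|H)\big).
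\end{equation}
By Lemma \ref{L:conf}, $G^\circ$ has a single value on the distributions supported on a given phase. By the confined form of \eqref{E:dp}, consecutive phases have the same value. Denoting it by $G_K$, we obtain
\begin{equation}\label{E:GK}
|V_n^\circ(\nu)-nG_K|\le C\qquad\text{for all $\nu$ on }\calX\times K.
\end{equation}
Let $G_*$ be the least $G_K$ among the cyclic components reachable from $z_0$.

\textit{Upper bound.} Let $K$ attain $G_*$, and define
\[
h(\nu)=\liminf_{n\to\infty}\,[V_n^\circ(\nu)-nG_K].
\]
By \eqref{E:GK}, $h$ is bounded. A lower limit commutes with a finite minimum, so \eqref{E:dp} gives
\begin{equation}\label{E:acoe}
h(\nu)+G_K=\min_{a\text{ confined}}[\nu c_a+h(\nu Q_a)].
\end{equation}
Walk into $K$, and from then on use at stage $t$ a minimizer of \eqref{E:acoe} for $\nu=\pi_t$. The costs telescope, and $\sum_{t\le T}J_t\le TG_*+C$.

\textit{Lower bound.} Call a design sequence \emph{undominated} if no other sequence has $W'_t\le W_t$ for all $t$, with strict inequality in some coordinate. An optimal sequence can be chosen undominated, by minimizing $\sum_{t,s}W_t(s)$ among the optimal ones.

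\begin{lemma}\label{L:osc}
For a mixing source and an undominated sequence,
\[
W_t(x,z)\le W_t(x',z')+C
\]
whenever $z$ and $z'$ are in the same phase. The same holds on $\calX\times K$ for a sequence that is undominated among the confined sequences.
\end{lemma}

\begin{IEEEproof}
Keep the codebooks fixed, and at stage $t$ and state $z$ allow only the indices in $f_t(\calX,z)$. This defines an ordinary MDP. Backward induction yields a design sequence that minimizes all its costs--to--go simultaneously, even among randomized policies with memory. Since our sequence is undominated, $W_t$ is this minimum. Imitation is one of the allowed policies, so
\begin{equation}\label{E:x}
|W_t(x,z)-W_t(x',z)|\le C_1
\end{equation}
for a constant $C_1$.

Let $\overline W_t(z)=\max_xW_t(x,z)$. For every edge $z\to z^+$ (inside $K$, in the confined case),
\begin{equation}\label{E:edge}
\overline W_t(z)\le\overline W_{t+1}(z^+)+w+C_1 .
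\end{equation}
Otherwise, \eqref{E:x} would give $W_t(x,z)>w+\overline W_{t+1}(z^+)$ for all $x$. We could then change the design at stage $t$ and state $z$ so that it always takes this edge, with length zero. This lowers $W_t(\cdot,z)$ and raises no cost--to--go, which is impossible.

Now let $z$ and $z'$ be in the same phase. If $t+N>T+1$, then $W_t\le Nw$ and there is nothing to prove. Otherwise, since costs are nonnegative, there is a state $z''$ with $z'\leadsto z''$ and $\overline W_{t+N}(z'')\le W_t(x',z')+C_1$. By transitivity, $z\leadsto z''$. Apply \eqref{E:edge} along this walk of length $N$. In the confined case both of its ends lie in $K$, so the whole walk does.
\end{IEEEproof}

Take an undominated optimal sequence. We show that
\begin{equation}\label{E:low}
W_t(x,z)\ge(T-t+1)G_*-C
\end{equation}
for all $t$, $x$ and all $z$ reachable from $z_0$. We use induction on the component of $z$, assuming \eqref{E:low} for all other components that can be reached from it. If $z$ is not cyclic, the next state lies in such a component, and the claim follows.

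Let $z$ belong to a cyclic component $K$. Start from $(x,z)$ at stage $t$, and let $i$ be the first stage at which the decoder leaves $K$ with positive probability. If there is no such stage, \eqref{E:GK} gives the claim. Otherwise, by \eqref{E:GK}, the stages $t,\ldots,i-1$ cost at least $(i-t)G_*-C$.

All possible values of $S_i$ lie in one phase. One of them leads out of $K$, so by induction its cost--to--go is at least $(T-i)G_*-C$. By Lemma \ref{L:osc}, the same holds for all of them, with a larger constant. This proves \eqref{E:low}, the constant being enlarged at most $|\calZ|$ times.

Thus $V_T\ge TG_*-C$. Together with the upper bound, this shows that $J^*=G_*$ and proves Theorem \ref{T:mix}.\hfill\IEEEQED

\section{Time--Invariant and Periodic Encoders}\label{S:per}
\subsection{Preliminaries and main results}
A \emph{finite--state encoder} has a private memory $U_t$ in a finite set, and draws $(Y_t,U_t)$ from a fixed conditional distribution given $(S_t,U_{t-1})$. This class includes all time--invariant and all eventually periodic tracking encoders. A deterministic tracking encoder has \emph{clock size} $p$ if $f_{t+q}=f_t$ for all $t>t_0$, where $q\ge1$ and $t_0+q\le p$.

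\begin{theorem}\label{T:ex}
There are a stationary ternary source with positive transition probabilities, a two--state decoder and a distortion measure such that, for uncountably many $\lambda$, no finite--state encoder is optimal. For one of these values, every deterministic tracking encoder of clock size $p$ has $J\ge J^*+e^{-Cp}$.
\end{theorem}

\begin{theorem}\label{T:per}
Fix a mixing source, a decoder, $\rho$ and $\lambda$. For every $\delta>0$ and all sufficiently small $\epsilon>0$, some deterministic tracking encoder of clock size at most $\epsilon^{-\delta}$ has $J\le J^*+\epsilon$.
\end{theorem}

\subsection{Proof of Theorem \ref{T:ex}}
Let $\calX=\{0,1,2\}$, with
\[
P(\cdot|0)=(\tfrac23,\tfrac16,\tfrac16),\qquad P(\cdot|1)=P(\cdot|2)=(\tfrac13,\tfrac13,\tfrac13),
\]
and let $X_1$ have the stationary distribution $(\frac12,\frac14,\frac14)$. Let $\calY=\calZ=\{0,1\}$, $Z_0=0$, $Z_t=Y_t$ and $\hat X_t=(Z_{t-1},Y_t)$. The distortion measure is
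\[
\begin{array}{c|cccc}
\rho&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
x=0&0&10&0&10\\
x=1&1&10&10&0\\
x=2&1&0&10&0
\end{array}
\]
and we take $0<\lambda<1/2$.

For a binary sequence $b_1,b_2,\ldots$, define the \emph{scheduled encoder} as follows. In state $1$, it sends $1$ exactly when $X_t\ne0$. In state $0$, it sends $1$ exactly when $X_t=2$ and $b_t=1$. The following lemma is proved in Appendix \ref{A:sch}.

\begin{lemma}\label{L:sch}
Given any encoder, let $b_t=1$ if $P(Z_{t-1}=0,Y_t=1)>0$, and let $b_t=0$ otherwise. Over every finite horizon, this encoder costs at least as much as the scheduled encoder for $b$.
\end{lemma}

For a scheduled encoder, $D_t=P(X_t\ne0,Y_t=0)$ and $P(Z_t=1)=\frac12-D_t$. Put $D_0=\frac12$. Then $P(X_t\ne0,Z_{t-1}=0)=\frac16+\frac23D_{t-1}$. The letters $1$ and $2$ are equally likely given the past, so
\begin{align}
D_t&=2^{-b_t}\big(\tfrac16+\tfrac23D_{t-1}\big)=\frac14\sum_{k\ge1}\big(\tfrac23\big)^k2^{-n_{t,k}},\label{E:D}\\
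L_t&=\big(\tfrac12-D_{t-1}\big)+b_t\big(\tfrac12+D_{t-1}\big)=1+\tfrac14b_t+D_{t-1}-3D_t.\label{E:L}
\end{align}
Here $n_{t,k}=b_t+\cdots+b_{t-k+1}$, with $b_t=0$ for $t\le0$. The last equality in \eqref{E:L} uses \eqref{E:D} and $2^{-b_t}=1-b_t/2$.

Let $\psi$ be the piecewise linear function with $\psi(j)=2^{-j}$ at the integers. It is convex and decreasing. For $\theta\in[0,1]$, define
\[
F(\theta)=\frac14\sum_{k\ge1}\big(\tfrac23\big)^k\psi(k\theta),\qquad
\Phi(\theta)=\lambda\big(1+\tfrac14\theta\big)+(1-2\lambda)F(\theta).
\]
Let $\theta_T=\frac1T\sum_{t\le T}b_t$. Since $\frac1T\sum_{t\le T}n_{t,k}\le k\theta_T$, Jensen's inequality gives $\frac1T\sum_{t\le T}D_t\ge F(\theta_T)$. By \eqref{E:L}, the bound $D_T\le D_0$ and Lemma \ref{L:sch}, every encoder satisfies
\begin{equation}\label{E:Phi}
\frac1T\sum_{t=1}^TJ_t\ge\Phi(\theta_T).
\end{equation}

Conversely, take $b_t=\lfloor t\theta\rfloor-\lfloor(t-1)\theta\rfloor$. For $t\ge k$, the number $n_{t,k}$ equals $\lfloor k\theta\rfloor$ or $\lfloor k\theta\rfloor+1$, and its long--run average is $k\theta$. The scheduled encoder then has $J=\Phi(\theta)$. Hence $J^*=\min\Phi$.

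At a rational point $j/k\in(0,1)$, the $k$th term of $F$ makes the slope jump by
\begin{equation}\label{E:jump}
\tfrac14\big(\tfrac23\big)^kk\,2^{-j-1}\ge3^{-k}/8 .
\end{equation}
Thus $F$ is strictly convex, and it is also strictly decreasing. Given an irrational $\theta^*\in(0,1)$, let $-\gamma<0$ be a subgradient of $F$ at $\theta^*$, and set $\lambda=4\gamma/(1+8\gamma)$. Then $\lambda/4=(1-2\lambda)\gamma$, so $\theta^*$ is the unique minimizer of $\Phi$. Different points $\theta^*$ therefore give different values of $\lambda$.

Under a finite--state encoder, $(S_t,U_{t-1})$ is a homogeneous finite Markov chain, so its support is eventually periodic in $t$. Hence $b_t$ is eventually periodic, and $\theta_T$ tends to a rational number $\theta$. By \eqref{E:Phi}, $J\ge\Phi(\theta)>J^*$.

For the quantitative claim, take $\theta^*=(\sqrt5-1)/2$. Under a deterministic tracking encoder, the support of $Z_t$ is determined by $f_t$ and the support of $Z_{t-1}$. There are three possible supports. If the clock size is $p$, then $\theta$ has denominator at most $q=3p$. From $|\theta^2+\theta-1|\ge q^{-2}$ we get $|\theta-\theta^*|\ge1/(3q^2)$.

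The denominators of successive convergents on one side of $\theta^*$ grow by factors of at most $3$. Hence there is a convergent $j/k$ on the same side as $\theta$ with $3q\le k\le9q$. It is within $1/(9q^2)$ of $\theta^*$. It therefore lies between $\theta^*$ and $\theta$, at distance at least $2/(9q^2)$ from $\theta$. Convexity and \eqref{E:jump} give
\[
J-J^*\ge(1-2\lambda)\,\frac{3^{-9q}}{36q^2}\ge e^{-Cp}.
\]
This completes the proof.\hfill\IEEEQED

\subsection{Proof of Theorem \ref{T:per}}
Fix a reachable cyclic component $K$ with $G_K=J^*$. Until Step 3, all designs are confined and all distributions are on $\calX\times K$. We need the following consequence of Lemma \ref{L:osc}, proved in Appendix \ref{A:unif}.

\begin{lemma}\label{L:unif}
For every $\nu$ and $T$, some sequence attaining $V_T^\circ(\nu)$ satisfies $|W_t(s)-(T-t+1)G_K|\le C_2$ for all $t$ and $s$, where $C_2$ is a constant.
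\end{lemma}

Thus $V_T^\circ-TG_K$ is a minimum of linear functions with bounded coefficients, and $h$ is Lipschitz. The function
\[
\sigma(\nu,a)=\nu c_a+h(\nu Q_a)-h(\nu)-G_K
\]
is therefore Lipschitz in $\nu$, and it is nonnegative by \eqref{E:acoe}.

Call a two--sided design sequence \emph{good} if any $n$ consecutive designs cost at most $nG_K+2C_2$ from every initial pair. Good sequences exist, by Lemma \ref{L:unif} and compactness.

\textit{Step 1: an optimal sequence that forgets its past.} Consider the two--sided sequences $\omega=(a_t,B_t)_{t\in\mathbb Z}$ in which $(a_t)$ is good, $B_t$ is a nonempty subset of $\calX\times K$, and $B_{t+1}$ is the set of pairs reachable from $B_t$ under $Q_{a_t}$. They form a subshift, that is, a nonempty closed shift--invariant set.

Every subshift contains a minimal one, in which every word that occurs does so with bounded gaps. Among the minimal subshifts contained in ours, choose $\Omega$ so that $k=\max_{\omega\in\Omega}|B_0|$ is smallest.

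Take $\omega\in\Omega$ with $|B_0|=k$, and let $s\in B_0$. For $t\ge0$, let $B'_t\subseteq B_t$ be the set of pairs reachable from $s$. Suppose that $|B'_t|<k$ for all $t$. Then the limit points of the shifts of $(a_t,B'_t)$ contain a minimal subshift with a smaller value of $k$, which is impossible. So $B'_t=B_t$ at some time, and hence at all later times.

Consequently, for some $n_0$, every pair in $B_0$ reaches every pair in $B_{n_0}$. The corresponding word contracts the distance $\|\cdot\|_1$ between distributions on $B_0$ by a factor less than one. This word occurs with bounded gaps, and stochastic matrices never expand that distance. Hence, for every $\omega\in\Omega$ and all distributions $\mu,\mu'$ on $B_{-m}$,
\begin{equation}\label{E:forget}
\|(\mu-\mu')Q_{a_{-m}}\cdots Q_{a_{-1}}\|_1\le Ce^{-\kappa m}.
\end{equation}

As $m\to\infty$, the images of these distributions shrink to a single distribution $\nu(\omega)$. It is continuous in $\omega$, and shifting $\omega$ changes it to $\nu(\omega)Q_{a_0}$. The function $\omega\mapsto\sigma(\nu(\omega),a_0)$ is continuous and nonnegative. Its sums along orbits are bounded, because $(a_t)$ is good and $h$ is bounded. If it were positive somewhere, minimality would make these sums grow linearly. Therefore
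\begin{equation}\label{E:zero}
\sigma(\nu(\omega),a_0)=0\qquad\text{for all }\omega\in\Omega .
\end{equation}

\textit{Step 2: a short cycle.} This step follows \cite{BQ}. Let $A(m)$ be the number of words of length $m$ in $\Omega$. By submultiplicativity, there is $\eta\ge0$ with $e^{\eta m}\le A(m)=e^{\eta m+o(m)}$.

Form a directed graph on these words, with an edge $u\to v$ when $uv$ occurs in $\Omega$. Every vertex has an outgoing edge, so there is a cycle. Let $q+1$ be the length of a shortest one.

Suppose that $q\ge1$. A walk with $q$ vertices has no repeated vertex. It is also determined by its vertex set, since a second ordering would contain a backward edge and create a cycle of length at most $q$. Distinct words of length $qm$ give distinct walks. Hence
\[
e^{\eta qm}\le A(qm)\le\binom{A(m)}q\le\Big(\frac{eA(m)}q\Big)^q ,
\]
and $q\le eA(m)e^{-\eta m}=e^{o(m)}$.

Going around the cycle gives a sequence $(a_t,B_t)$ of period $(q+1)m=e^{o(m)}$, in which any $m+1$ consecutive symbols form a word of $\Omega$. Run its designs from any distribution supported on one of its sets $B_i$. By \eqref{E:forget} and \eqref{E:zero}, $\sigma(\pi_t,a_t)\le Ce^{-\kappa m}$ at every stage after the first $m$. Since $h$ is bounded, the long--run cost is at most $G_K+Ce^{-\kappa m}$.

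\textit{Step 3: initialization.} Choose $(x,z)\in B_0$. Walk from $z_0$ to $z$, and then imitate $a_0,\ldots,a_{m-1}$ from the virtual letter $x$. At the end, the true pair lies in $B_m$ except with probability $Ce^{-\kappa m}$. By Lemma \ref{L:mix}, some design sequence of the same length has no larger exceptional probability. Use it, and continue with $a_m,a_{m+1},\ldots$

The cost of a design sequence is linear in the initial distribution and is at most $w$ per stage. Hence $J\le J^*+Ce^{-\kappa m}$, and the clock size is $e^{o(m)}$. Taking $m=\lceil\kappa^{-1}\ln(C/\epsilon)\rceil$ proves the theorem.\hfill\IEEEQED

\section{Constrained Rate}\label{S:con}
\subsection{Preliminaries and main result}
We now minimize the average of $D_t$, subject to the average of $L_t$ being at most $R\ge0$. For an infinite horizon, both averages are upper limits. We write $J^*(\lambda)$ to show the dependence on $\lambda$.

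A tracking encoder \emph{uses one coin} if it is deterministic at all triples $(t,x,z)$ except possibly one, where it chooses between two indices.

\begin{theorem}\label{T:con}
(a) For every source, decoder and finite horizon, the constrained optimum is attained by a tracking encoder that uses one coin.

(b) For a mixing source, the same holds over an infinite horizon, and the least distortion is
\begin{equation}\label{E:dual}
\sup_{\lambda\ge0}\,[J^*(\lambda)-\lambda R].
\end{equation}
If only one cyclic component is reachable from $z_0$, a deterministic tracking encoder attains it.
\end{theorem}

The coin cannot be removed in general. For (a), take $T=1$, a uniform ternary source, $\hat X_1=Y_1$, the Hamming distortion and $R=3/2$. A deterministic encoder that uses all three indices has length $5/3$, so every feasible one has distortion at least $1/3$. Sending one letter as another with probability $1/2$ gives length $3/2$ and distortion $1/6$.

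For (b), take fair source bits and $R=1/4$. Let the first index select one of two absorbing decoder states. The first always has distortion $1$. The second outputs the binary index, with four times the Hamming distortion. Selecting the second with probability $1/4$ achieves distortion $3/4$. A deterministic encoder selects it with probability $0$, $1/2$ or $1$, and then has distortion at least $1$.

\subsection{Proof of Theorem \ref{T:con}}
(a) Fix codebooks $\ell_1,\ldots,\ell_T$. For $s=(x,z)$ and $\ell_t(y|z)<\infty$, introduce a variable $q_t(s,y)\ge0$. Consider the linear program that minimizes the distortion subject to
\begin{gather*}
\sum_yq_1(s,y)=\pi_1(s),\qquad
\sum_yq_{t+1}(s',y)=\sum_{s,y}q_t(s,y)P(s'|s,y),\\
\sum_{t,s,y}q_t(s,y)\ell_t(y|z)\le TR .
\end{gather*}
Every feasible encoder gives a feasible point for its own Huffman codebooks. Conversely, every feasible point is realized by the tracking encoder $P(y_t|s_t)\propto q_t(s_t,y_t)$, with the same distortion and no larger length. There are finitely many codebook sequences, so the optimum is attained at an extreme point of one of these programs.

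At that point, let $n$ be the number of pairs $(t,s)$ of positive mass. The equations of the other pairs involve no positive variable. The positive variables are thus subject to $n$ equations and one inequality. If there were more than $n+1$ of them, they could be perturbed in two opposite directions, contradicting extremality. Each of the $n$ pairs has at least one positive variable, so at most one pair has two, and none has more.

(b) For $u=(u_1,u_2)\ge0$, let $G_K(u)$ be the value of $G_K$ for the stage cost $u_1D_t+u_2L_t$. By Lemma \ref{L:conf}, the error in \eqref{E:GK} is then at most $C\|u\|$, where $\|\cdot\|$ is the Euclidean norm.

Fix a distribution on $\calX\times K$. Consider the convex hull of the points $\frac1n\sum_{t\le n}(D_t,L_t)$ over the confined deterministic tracking encoders. Let $\calC_K$ be a subsequential Hausdorff limit of these polytopes. It is compact and convex, and $\min_{v\in\calC_K}u\cdot v=G_K(u)$ for all $u\ge0$.

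Let $\calC$ be the convex hull of the sets $\calC_K$ over the reachable cyclic components. Since $J^*=G_*$, we have $J^*(\lambda)=\min_{v\in\calC}(v_1+\lambda v_2)$. Every feasible encoder has distortion at least \eqref{E:dual}. By the minimax theorem, this number equals
\[
\min\{v_1:\ v\in\calC,\ v_2\le R\}.
\]
The set is nonempty because $G_K(0,1)=0$. A minimizer $v^*$ lies on the boundary of the planar set $\calC$. Hence $v^*=\alpha v'+(1-\alpha)v''$, with $v'\in\calC_{K'}$ and $v''\in\calC_{K''}$ for some $K'$ and $K''$.

We claim that for every $v\in\calC_K$ and every initial distribution on $\calX\times K$, some confined deterministic tracking encoder has long--run averages at most $v$ in both coordinates. Let block $k$ have length $k$, and let $e_k$ be the sum of $(D_t,L_t)-v$ over the earlier blocks. Let $u=e_k^+$ be its coordinatewise positive part. In block $k$, use a confined design sequence that is optimal for the weights $u$ and the current distribution.

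The increment $\Delta=e_{k+1}-e_k$ satisfies
\[
u\cdot\Delta\le kG_K(u)+C\|u\|-k\,u\cdot v\le C\|u\|.
\]
Also, $\|\Delta\|\le Ck$ and $\|u\|\le Ck^2$. Therefore
\[
\|e_{k+1}^+\|^2\le\|u+\Delta\|^2\le\|e_k^+\|^2+Ck^2 .
\]
So $\|e_k^+\|=O(k^{3/2})$, while the elapsed time is of order $k^2$. This proves the claim.

If $K'=K''$, then $v^*\in\calC_{K'}$. Walk into $K'$ and apply the claim. No coin is used.

Otherwise, choose two infinite walks from $z_0$ that end up in $K'$ and $K''$, respectively. Follow the first until the last time $t_0$ at which both are in the same state. At stage $t_0+1$, continue along the first with probability $\alpha$ and along the second otherwise. This can be done by a threshold on $X_{t_0+1}$, with randomization at a single letter.

From then on, the decoder state identifies the walk. Once both walks have entered their components, use the encoders of the claim for $v'$ and $v''$. They occupy disjoint decoder states, so their distortions and lengths combine with weights $\alpha$ and $1-\alpha$. The resulting averages are at most $v^*$.\hfill\IEEEQED

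\section{Conclusion}\label{S:end}
For time--invariant sources and decoders, the structure theorem of Kaspi and Merhav holds over an infinite horizon with no further assumption. The optimal encoder may have to be aperiodic, but for mixing sources it is approximated faster than any power of the period. Under a rate constraint, one coin toss is sufficient for finite horizons and for mixing sources, and it is sometimes necessary.

Three questions remain open. For sources that are not mixing, the error term in \eqref{E:gen} cannot be made bounded, but we do not know whether $\sqrt T$ is its correct order. For the same sources, we have not settled the constrained problem over an infinite horizon. Finally, there is a gap between the clock size of order $\log(1/\epsilon)$ required by Theorem \ref{T:ex} and the size $\epsilon^{-o(1)}$ guaranteed by Theorem \ref{T:per}.

\appendices
\section{Proof of Lemma \ref{L:mix}}\label{A:mix}
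Let $\ell_t$ attain $L_t$ for the given encoder. For every $s=(x,z)$ with $\pi_t(s)>0$, draw $f_t(s)$ from $P(Y_t=\cdot\,|S_t=s)$, independently of everything else. If $\pi_t(s)=0$ but $P(Z_{t-1}=z)>0$, let $f_t(s)$ be any index that has positive probability given $Z_{t-1}=z$. If $P(Z_{t-1}=z)=0$, use at $z$ a single index of length zero, chosen to stay in the component if $z$ is cyclic.

Each $a_t=(f_t,\ell_t)$ is a design, and it is confined if the encoder is. When these random designs are run, $f_t$ is independent of $S_t$. By induction on $t$, the pair $(S_t,Y_t)$ has the same distribution as under the given encoder. Both identities follow.\hfill\IEEEQED

\section{Proof of Lemma \ref{L:sch}}\label{A:sch}
Define an auxiliary MDP as follows. Replace each entry $10$ of $\rho$ by $7$. Charge $\lambda$ for the length if $Z_{t-1}=1$ or $b_t=1$, and nothing otherwise. Forbid index $1$ in state $0$ when $b_t=0$. Both the given encoder and the scheduled encoder obey this restriction, and the auxiliary cost of the scheduled encoder equals its true cost.

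The auxiliary cost of the given encoder is at most its true cost. Indeed, given $Z_{t-1}=z$, its length is overcharged only if $Y_t$ is constant, and either $z=1$ or that constant is $1$. Each of the events $X_t=0$ and $X_t\ne0$ has conditional probability at least $1/3$. In these cases, therefore, an entry $10$ occurs with conditional probability at least $1/3$. The resulting reduction in distortion is at least $1>\lambda$.

It remains to show that the scheduled encoder is optimal for the auxiliary MDP. By backward induction, it suffices to rule out a deviation at a single stage $t$.

Compare the scheduled continuations from $Z_t=0$ and from $Z_t=1$ on the same source path. They merge no later than the next letter $0$, which takes at most three stages on average. Each stage costs between $0$ and $3/2$, so their expected costs differ by at most $9/2$. A deviation to an entry $7$ adds at least $6$ at once, and is never profitable.

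The only other deviation is to send $0$ when $S_t=(2,0)$ and $b_t=1$. It adds $1$ at once. As long as the two continuations differ, a nonzero letter costs $\lambda$ in state $1$ and at least $\lambda$ in state $0$. The letter $0$ costs $\lambda$ in state $1$ and merges them. The deviation therefore saves at most $\lambda<1$ later, and it is not profitable either.\hfill\IEEEQED

\section{Proof of Lemma \ref{L:unif}}\label{A:unif}
By \eqref{E:GK}, every confined sequence satisfies $W_t(s)\ge(T-t+1)G_K-C$.

For the upper bound, suppose first that $\nu$ has full support on $\calX\times K$, and take an undominated optimal confined sequence. By \eqref{E:add}, it is optimal for $\nu$ conditioned on each phase. Hence each phase contains a pair $s$ with $W_1(s)\le TG_K+C$.

Started from such a pair, the first $t-1$ stages cost at least $(t-1)G_K-C$. So some pair $s'$ that can be reached at stage $t$ has $W_t(s')\le(T-t+1)G_K+C$. As the initial phase ranges over all phases of $K$, so does the phase of $s'$. Lemma \ref{L:osc} extends the bound to every pair.

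A general $\nu$ is a limit of distributions with full support. There are finitely many design sequences of length $T$, so one of them is chosen for infinitely many of these distributions. By continuity, it is also optimal for $\nu$.\hfill\IEEEQED

\end{document}
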